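\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\pmin}{p_{\min}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\title{Punctured torus bundles that agree modulo all small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monodromy of a once-punctured torus bundle permutes the trace triples over each finite field.
Ueki conjectured that the cycle types at primes up to $C\log D$ distinguish the bundles of discriminant $D$ in the principal congruence class.
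We show that this is false for every $C$, and that it fails for $X^{1-o(1)}$ of the traces up to $X$.
The proof rests on a commutator of twists that fixes all but a bounded number of points on every surface of Markoff type.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A matrix $A\in\SL_2(\Z)$ of trace $T>2$ is the monodromy of a hyperbolic once-punctured torus bundle, with fundamental group $\Gamma_A=F_2\rtimes_A\Z$ and discriminant $D=T^2-4$.
It also defines a permutation $\sigma_q(A)$ of $\F_q^3$ for each prime power $q$. On the generators
\[
R=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad L=\begin{bmatrix}1&0\\1&1\end{bmatrix},
\]
the homomorphism $\sigma_q$ is given by
\begin{equation}\label{eqn:moves}
\sigma_q(R)(x,y,z)=(x,z,xz-y),\qquad \sigma_q(L)(x,y,z)=(z,y,yz-x).
\end{equation}
These maps preserve every level set of the Markoff polynomial
\[
\kappa(x,y,z)=x^2+y^2+z^2-xyz.
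\]

Ueki \cite{U} proposed the cycle type of $\sigma_q(A)$ as a practical way to tell bundles apart.
Call $A$ \emph{primitive} if it is not scalar modulo any prime.
Equivalently, the multiplicator ring $\Q[A]\cap M_2(\Z)$ is $\Z[A]$.
The primitive matrices of a given trace are conjugate to one another modulo every integer (\cite{U}, Theorem A), and we refer to them as the principal congruence class.
Two of them, $A$ and $B$, form a \emph{genuine pair} if $A$ is conjugate in $\GL_2(\Z)$ to neither $B$ nor $B^{-1}$.
A prime $q$ \emph{detects} the pair if $\sigma_q(A)$ and $\sigma_q(B)$ have different cycle types.
When there is a genuine pair of discriminant $D$, let $\pmin(D)$ be the least $p$ such that each such pair is detected by a prime $q\le p$, or $\infty$ if there is no such $p$.
The effectivity conjecture (\cite{U}, Conjecture 1.5) asserts that
\begin{equation}\label{eqn:conj}
\pmin(D)\le C\log D
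\end{equation}
for an absolute constant $C$. Our main result disproves it.

\begin{theorem}\label{thm:main}
For every real $p\ge16$, there is an integer $Q\ge p$ satisfying
\[
\log Q\ll \frac{p\log\log p}{\log p},
\]
with an absolute implicit constant, such that the following holds.
For every $T>Q^2$ with $T\equiv2\bmod Q$, there is a genuine pair $A,B$ of trace $T$ with
\[
\sigma_q(A)=\sigma_q(B)\qquad\text{for all prime powers } q\le p.
\]
\end{theorem}

Thus the permutations themselves agree, and not only their cycle types. The matrices are explicit. Taking $T$ as small as possible gives

\begin{corollary}\label{cor:lower}
For infinitely many discriminants $D=T^2-4$,
\[
\pmin(D)\gg \log D\,\frac{\log\log D}{\log\log\log D}.
\]
In particular, \eqref{eqn:conj} is false for every $C$.
\end{corollary}

Letting $T$ run through the whole progression shows that there are many exceptions.

\begin{corollary}\label{cor:many}
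For each fixed $C>0$, the number of traces $T\le X$ for which \eqref{eqn:conj} fails is $X^{1-o(1)}$ as $X\to\infty$.
\end{corollary}

A trace triple forgets some information about a representation, but restoring that information does not help.

\begin{theorem}\label{thm:hom}
The pairs in Theorem~\ref{thm:main} can be chosen so that
\[
\#\Hom(\Gamma_{A^k},\SL_2(\F_q))=\#\Hom(\Gamma_{B^k},\SL_2(\F_q))
\]
for all $k\ge1$ and all prime powers $q\le p$.
\end{theorem}

In Section~\ref{sec:method}, we reduce the problem to finding one matrix of moderate size that acts trivially over all small fields.
Section~\ref{sec:examples} explains why the obvious choice is too large and where a saving might come from.
Section~\ref{sec:fricke} recalls the origin of the maps \eqref{eqn:moves}.
The main step is Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}, which shows that a certain commutator fixes almost every point.
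We prove that our pairs are genuine in Section~\ref{sec:conj}, and we complete the proof of Theorem~\ref{thm:main} with a sieve estimate in Section~\ref{sec:proof}.
The corollaries are deduced in Section~\ref{sec:cor} and Theorem~\ref{thm:hom} in Section~\ref{sec:hom}.
Section~\ref{sec:conc} describes what is left open.
The remainder of this Introduction reviews earlier work.

By a recent theorem of Xu, non-isomorphic groups $\Gamma_A$ and $\Gamma_B$ are distinguished by their finite quotients (see \cite{U}, Theorem 1.2).
The conjecture \eqref{eqn:conj} was put forward as an effective form of this rigidity.
In its support, Ueki computed that $\pmin(T^2-4)\le13$ for $T\le20000$.
He also proved two lower bounds.
The first is $\pmin(D)\gg(\log D)^{2/5}$, which holds whenever $\pmin(D)$ is defined (\cite{U}, Theorem F).
The second is
\[
\pmin(D)\ge\left(\tfrac12+o(1)\right)\log D
\]
along a sequence of discriminants (\cite{U}, Theorem D), and it is the result closest to ours.
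It uses the pair $LR^{2n-6}$, $L^2R^{n-3}$, where $n$ is a common multiple of the exponents of the groups $\SL_2(\F_q)$ for primes $q\le p$.
That family suggested that $\log D$ was the correct order of magnitude.

The permutations \eqref{eqn:moves} have been studied most on the Markoff surface $\kappa=0$.
Bourgain-Gamburd-Sarnak \cite{BGS} described the action of a generator on each conic $x=\text{constant}$, and Lemma~\ref{lem:rotation} below is the part of their description that we need.
Meiri-Puder \cite{MP} used it to find a power of a generator that moves only points with $x=\pm2$, on their way to proving that the resulting permutation group is alternating or symmetric for primes congruent to $1$ mod $4$ at which it is transitive.
We use such powers to produce a relation that holds over many fields at once.

\section{Conjugates of a parabolic element}\label{sec:method}

Suppose that
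\[
K=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix}\in\SL_2(\Z)
\]
lies in the kernel of $\sigma_q$. For any integer $t$, the matrices
\begin{equation}\label{eqn:pair}
A=R^tKR^{-1}K^{-1},\qquad B=R^tK^{-1}R^{-1}K
\end{equation}
then both act on $\F_q^3$ as $R^{t-1}$ does. Multiplying out, we find
\begin{equation}\label{eqn:entries}
\begin{aligned}
A&=\begin{bmatrix}1+\alpha\gamma+t\gamma^2& t(1-\alpha\gamma)-\alpha^2\\ \gamma^2&1-\alpha\gamma\end{bmatrix},\\
B&=\begin{bmatrix}1-\delta\gamma+t\gamma^2& t(1+\delta\gamma)-\delta^2\\ \gamma^2&1+\delta\gamma\end{bmatrix}.
\end{aligned}
\end{equation}
Both have trace $2+t\gamma^2$.
This is an instance of the fact that a word in two elements of $\SL_2$ has the same trace as its reverse, and the use of trace identities to produce non-conjugate elements of equal trace goes back to Horowitz \cite{H}.
In Section~\ref{sec:conj} we will prove

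\begin{proposition}\label{prop:genuine}
Suppose that $\gamma>0$ and $\alpha\not\equiv\pm\delta\bmod\gamma$.
If $t$ is a multiple of $\gamma$ with $t>2\gamma^2$, then the matrices \eqref{eqn:pair} are primitive and form a genuine pair.
\end{proposition}

It therefore suffices to find such a $K$ that acts trivially for all $q\le p$ and has $\log\gamma$ much smaller than $p$.

\section{Some examples and heuristics}\label{sec:examples}

The simplest elements of the kernel are powers of $R$ or $L$, but these are too large.

\begin{proposition}\label{prop:powers}
If $n\ge1$ and $\sigma_q(R^n)$ is trivial for all primes $q\le p$, then $\log n\ge(1+o(1))p$.
\end{proposition}

\begin{proof}
By \eqref{eqn:moves}, $R^n$ sends $(2,y,y+1)$ to $(2,y+n,y+n+1)$.
Hence every prime $q\le p$ divides $n$, and the claim follows from the prime number theorem.
\end{proof}

This obstruction comes entirely from the planes $x=\pm2$.
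Elsewhere, as we will see, it is enough that $q^2-1$ divide $n$.
For example, $q^2-1$ divides $48$ for $q=2,3,5,7$, although $48$ is divisible by neither $5$ nor $7$.
The saving grows with $p$.
A prime $\ell$ near $p/k$ divides one of the numbers $q\pm1$ only if one of about $2k$ numbers $j\ell\mp1$ is prime, which is unlikely until $k$ is about $\log p$.
So most primes up to $p$ should be missing from the least common multiple of the numbers $q^2-1$. Lemma~\ref{lem:lcm} makes this precise.

What remains is to dispose of the planes $x=\pm2$ without putting $q$ back into the exponent.
On a level set of $\kappa$, a suitable power of $R$ moves only the points of one curve, and the same power of $L$ moves only the points of another.
The two curves meet in at most eight points, so these two permutations very nearly commute.

\section{Trace coordinates}\label{sec:fricke}

Let $F_2$ be the free group on $a,b$.
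By the theorem of Fricke and Klein, for each $w\in F_2$ there is a unique polynomial with integer coefficients that expresses $\tr\rho(w)$, for every representation $\rho$ into $\SL_2$ of a field, in terms of the \emph{trace triple}
\[
(x,y,z)=(\tr\rho(a),\tr\rho(b),\tr\rho(ab)).
\]
See \cite{H} for a proof.
By Nielsen's theorem, the action on the abelianization identifies $\Out(F_2)$ with $\GL_2(\Z)$.
Write $\varphi_A$ for an automorphism with matrix $A$. We may take
\[
\varphi_R:(a,b)\mapsto(a,ab),\qquad \varphi_L:(a,b)\mapsto(ab,b).
\]

For a group $G$, let $X_G$ be the set of conjugacy classes of homomorphisms $F_2\to G$.
Put $A^*=JA^{-1}J$, where $J=\operatorname{diag}(1,-1)$.
The map $A\mapsto A^*$ reverses products and fixes $R$ and $L$, so
\[
A\cdot[\rho]=[\rho\circ\varphi_{A^*}]
\]
defines a left action of $\SL_2(\Z)$ on $X_G$.
On trace triples, it induces an action by polynomial maps with integer coefficients.
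The identities $\tr\rho(a^2b)=xz-y$ and $\tr\rho(ab^2)=yz-x$ show that $R$ and $L$ act as in \eqref{eqn:moves}.
Thus $\sigma_q$ is well defined, and for $G=\SL_2(\F_q)$ the map $X_G\to\F_q^3$ is equivariant.

\section{Fixed points of a commutator}\label{sec:fixed}

For a positive integer $N$, let
\begin{equation}\label{eqn:W}
W_N=R^NL^NR^{-N}L^{-N}=\begin{bmatrix}N^4+N^2+1&-N^3\\N^3&1-N^2\end{bmatrix}.
\end{equation}

\begin{theorem}\label{thm:fixed}
If $q^2-1$ divides $N$, then $\sigma_q(W_N)$ fixes all but at most $24$ points on each level set of $\kappa$ in $\F_q^3$.
Consequently, $W_N^{24!}$ lies in the kernel of $\sigma_q$.
\end{theorem}

There is no assumption here that the characteristic divides $N$.

\subsection{Fixed points of powers of $R$ and $L$}

\begin{lemma}\label{lem:rotation} (Bourgain-Gamburd-Sarnak)
If $q^2-1$ divides $N$, then $\sigma_q(R^N)$ fixes every point with $x^2\ne4$, and $\sigma_q(L^N)$ fixes every point with $y^2\ne4$.
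\end{lemma}

\begin{proof}
The map $\sigma_q(R)$ preserves $x$ and acts on $(y,z)$ by the matrix
$\left[\begin{smallmatrix}0&1\\-1&x\end{smallmatrix}\right]$.
If $x^2\ne4$, its characteristic polynomial $\lambda^2-x\lambda+1$ has two distinct roots in $\F_{q^2}^{\times}$, in characteristic $2$ as well.
The matrix is then diagonalizable over $\F_{q^2}$, and its order divides $q^2-1$.
The argument for $L$ is the same, with $x$ and $y$ exchanged.
\end{proof}

\subsection{Permutations whose supports barely meet}

The next lemma is classical. Its idea goes back to Bochert \cite{B}.

\begin{lemma}\label{lem:support}
Let $g$ and $h$ be permutations of a set, and let $\Delta$ be the set of points moved by both.
Then $ghg^{-1}h^{-1}$ fixes every point outside $\Delta\cup g\Delta\cup h\Delta$.
\end{lemma}

\begin{proof}
Let $\omega$ be such a point. We must show that $g^{-1}h^{-1}\omega=h^{-1}g^{-1}\omega$.
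This is clear if $g$ and $h$ both fix $\omega$, so by symmetry we may assume that $g$ moves $\omega$.
Then $g$ moves $g^{-1}\omega$ too.
Neither $\omega$ nor $g^{-1}\omega$ lies in $\Delta$, so $h$ fixes both of them.
Hence both sides equal $g^{-1}\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

Let $g$ and $h$ be the restrictions of $\sigma_q(R^N)$ and $\sigma_q(L^N)$ to a level set of $\kappa$.
By Lemma~\ref{lem:rotation}, a point moved by both has $x,y\in\{2,-2\}$.
For each of these at most four choices, the equation of the level set is a monic quadratic in $z$.
Therefore $|\Delta|\le8$, and Lemma~\ref{lem:support} shows that the commutator moves at most $24$ points of the level set.
Its order on that level set thus divides $24!$.
The level sets partition $\F_q^3$, and the theorem follows. \qed

\section{Distinguishing conjugacy classes}\label{sec:conj}

We use a standard descent for small values of an indefinite binary quadratic form.

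\begin{lemma}\label{lem:descent}
Let $A=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]\in\SL_2(\Z)$ have $c\ne0$ and trace $T>2c^2+2$.
Suppose that $g\in\GL_2(\Z)$ and that the lower left entry of $A'=g^{-1}Ag$ is $\pm c$.
Then the upper left entry of $A'$ is congruent to $a$ modulo $c$.
\end{lemma}

\begin{proof}
For a column vector $v=(\xi,\eta)$, put
\[
F(v)=\det(v,Av)=c\xi^2+(d-a)\xi\eta-b\eta^2.
\]
The second coordinates of $Av$ and $A^{-1}v$ are $\eta_+=c\xi+d\eta$ and $\eta_-=-c\xi+a\eta$. Since $ad-bc=1$, we have
\begin{equation}\label{eqn:eta}
\eta_++\eta_-=T\eta,\qquad \eta^2-\eta_+\eta_-=cF(v).
\end{equation}

Take $v=ge_1$, the first column of $g$. Then $F(v)=\det(g)\det(e_1,A'e_1)=\pm c$.
Replacing $g$ by $A^jg$ does not change $A'$ and replaces $v$ by $A^jv$.
We may therefore assume that $|\eta|$ is minimal along the orbit of $v$, so that $|\eta_+|\ge|\eta|$ and $|\eta_-|\ge|\eta|$.
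By \eqref{eqn:eta}, one of these two numbers is at least $T|\eta|/2$, and hence
\[
c^2=|\eta^2-\eta_+\eta_-|\ge\left(\frac T2-1\right)\eta^2.
\]
As $T/2-1>c^2$, this forces $\eta=0$. In other words, $g$ is upper triangular.
Modulo $c$, the matrix $A$ is also upper triangular, so conjugation by $g$ leaves its diagonal unchanged.
\end{proof}

\emph{Proof of Proposition~\ref{prop:genuine}.}
Suppose that $A$ is scalar modulo a prime $\ell$.
By \eqref{eqn:entries}, $\ell$ divides $\gamma$, and so it divides $t$.
The upper right entry of $A$ is then $-\alpha^2$ modulo $\ell$.
This is nonzero because $\alpha\delta\equiv1\bmod\gamma$, a contradiction.
Thus $A$ is primitive, and the same argument applies to $B$.

Now apply Lemma~\ref{lem:descent} with $c=\gamma^2$, noting that $T=2+t\gamma^2>2c^2+2$.
The lower left entries of $B$ and $B^{-1}$ are $\gamma^2$ and $-\gamma^2$.
Modulo $\gamma^2$, the upper left entries of $A$, $B$ and $B^{-1}$ are
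\[
1+\alpha\gamma,\qquad 1-\delta\gamma,\qquad 1+\delta\gamma.
\]
If $A$ were conjugate to $B^{\pm1}$, we would have $\alpha\equiv\mp\delta\bmod\gamma$, contrary to hypothesis. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on, let
\[
N=\operatorname{lcm}\{q^2-1: q\le p \text{ a prime power}\}.
\]
To estimate $N$, we need the following upper bound sieve (\cite{HR}, Theorem 3.12).
Here $\phi$ is Euler's function.

\begin{theorem}\label{thm:sieve}
Uniformly for even $k\ge2$, real $u\ge2$ and $\epsilon=\pm1$, the number of primes $\ell\le u$ such that $k\ell+\epsilon$ is prime is
\[
\ll\frac{k}{\phi(k)}\,\frac{u}{(\log u)^2}.
\]
\end{theorem}

This way of counting large prime factors of shifted primes is due to Erd\H{o}s \cite{E}, and we claim no novelty for the next lemma.

\begin{lemma}\label{lem:lcm}
For $p\ge16$, we have $\log N\ll p\log\log p/\log p$.
\end{lemma}

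\begin{proof}
We may assume that $p$ is large.
Every prime power dividing $N$ is less than $p^2$, so it is enough to show that $N$ has $O(p\log\log p/(\log p)^2)$ distinct prime factors $\ell$.

There are $O(p/(\log p)^2)$ primes $\ell\le p/\log p$.
There are $O(\sqrt p\log p)$ prime powers $q\le p$ that are not prime, and for each of them $q^2-1$ has $O(\log p)$ prime factors.
Every other $\ell$ exceeds $p/\log p$ and satisfies $k\ell\pm1=q$ for some prime $q\le p$ and some $k\le2\log p$.
Since $\ell$ and $q$ are odd, $k$ is even.
By Theorem~\ref{thm:sieve} with $u=(p+1)/k$, the number of these $\ell$ is
\[
\ll\frac{p}{(\log p)^2}\sum_{k\le2\log p}\frac1{\phi(k)}\ll\frac{p\log\log p}{(\log p)^2}. \qedhere
\]
\end{proof}

Put $m=24!\cdot6!$ and
\[
K=W_N^{m}=\begin{bmatrix}\alpha&\beta\\ \gamma&\delta\end{bmatrix}.
\]
The factor $6!$ will be needed only in Section~\ref{sec:hom}.
By Theorem~\ref{thm:fixed}, $\sigma_q(K)$ is trivial for all prime powers $q\le p$.

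\begin{lemma}\label{lem:K}
We have $N^3\le\gamma\le N^{5m}$ and $\alpha\not\equiv\pm\delta\bmod\gamma$.
\end{lemma}

\begin{proof}
Note that $N\ge3$. By \eqref{eqn:W}, the trace of $W_N$ is $N^4+2$.
The Cayley-Hamilton theorem gives $K=u_mW_N-u_{m-1}I$, where
\[
u_0=0,\qquad u_1=1,\qquad u_{j+1}=(N^4+2)u_j-u_{j-1}.
\]
This sequence is increasing, and $1\le u_m\le(N^4+2)^{m-1}\le N^{5(m-1)}$. Reading off the entries,
\[
\gamma=u_mN^3,\qquad \alpha-\delta=u_m(N^4+2N^2).
\]
The bounds on $\gamma$ follow.
If $\gamma$ divided $\alpha-\delta$, then $N$ would divide $2$, which it does not.
Finally, $W_N\equiv I\bmod N$, so $\alpha+\delta\equiv2\bmod N$.
Since $N$ divides $\gamma$, we conclude that $\gamma$ does not divide $\alpha+\delta$ either.
\end{proof}

Now let $Q=\gamma^3$.
There is a power of $2$ in the interval $(p/2,p]$, so $Q\ge N\ge p^2/4-1\ge p$.
Lemmas~\ref{lem:lcm} and~\ref{lem:K} give
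\[
\log Q\le15m\log N\ll\frac{p\log\log p}{\log p}.
\]
Suppose that $T\equiv2\bmod Q$ and $T>Q^2$.
Then $t=(T-2)/\gamma^2$ is a multiple of $\gamma$, and $t>2\gamma^2$ because $\gamma^6>2\gamma^4+2$.
By Proposition~\ref{prop:genuine}, the matrices \eqref{eqn:pair} form a genuine pair of trace $T$.
For every prime power $q\le p$, they satisfy
\[
\sigma_q(A)=\sigma_q(R^{t-1})=\sigma_q(B).
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Corollaries~\ref{cor:lower} and~\ref{cor:many}}\label{sec:cor}

\emph{Proof of Corollary~\ref{cor:lower}.}
Take $T=Q^2+2$ in Theorem~\ref{thm:main} and let $p\to\infty$. Then $D\to\infty$, $\pmin(D)>p$, and
\[
\log D\le2\log T\ll\frac{p\log\log p}{\log p}.
\]
In particular, $\log\log D\le\log p$ once $p$ is large.
The function $s/\log s$ is increasing for $s>e$, so
\[
\pmin(D)>p\gg\log D\,\frac{\log p}{\log\log p}\ge\log D\,\frac{\log\log D}{\log\log\log D},
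\]
as claimed. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:many}.}
For large $X$, apply Theorem~\ref{thm:main} with $p=2C\log X$. Then
\[
\log Q\ll_C\log X\,\frac{\log\log\log X}{\log\log X},
\]
so that $Q=X^{o(1)}$.
There are at least $X/Q-Q-1=X^{1-o(1)}$ integers $T\equiv2\bmod Q$ with $Q^2<T\le X$.
For each of them, $D=T^2-4$ satisfies
\[
\pmin(D)>2C\log X>C\log D,
\]
so \eqref{eqn:conj} fails. \qed

\section{Counting homomorphisms to $\SL_2(\F_q)$}\label{sec:hom}

We now prove Theorem~\ref{thm:hom} for the pairs constructed in Section~\ref{sec:proof}.
Let $q\le p$ be a power of the prime $\ell$, and let $G=\SL_2(\F_q)$.

A homomorphism $\Gamma_M\to G$ consists of $\rho:F_2\to G$ together with an element of $G$ that conjugates $\rho$ to $\rho\circ\varphi_M$.
By the orbit-stabilizer theorem, each class $[\rho]$ fixed by $\varphi_M$ contributes exactly $|G|$ homomorphisms.
Also $\Gamma_M\cong\Gamma_{M^*}$, because $M^*$ is conjugate to $M^{-1}$ in $\GL_2(\Z)$. Hence
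\[
\#\Hom(\Gamma_{A^k},G)=|G|\cdot\#\{\text{fixed points of } A^k \text{ on } X_G\},
\]
and it suffices to show that $A$ and $B$ have the same cycle type on $X_G$.

The trace triple of $\rho$ determines the characteristic polynomial of every $\rho(w)$.
By the Brauer-Nesbitt theorem, it determines the semisimplification of $\rho$ over $\F_q$.
There are three cases.
\begin{enumerate}
\item The semisimplification is irreducible. Then the triple determines $\rho$ up to conjugacy in $\GL_2(\F_q)$.
\item It is $\chi\oplus\chi^{-1}$, where $\chi:F_2\to\F_q^\times$ and $\chi^2\ne1$.
The spaces $H^1(F_2,\chi^{\pm2})$ are one-dimensional, since the cocycles form a plane and the coboundaries a line.
So there are three classes under $\GL_2(\F_q)$, namely the direct sum and one non-split extension in each direction.
\item It is $\chi\oplus\chi$ with $\chi^2=1$.
\end{enumerate}
Each case defines a subset of $X_G$ invariant under $\SL_2(\Z)$.

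The subgroup $\F_q^\times G$ has index at most $2$ in $\GL_2(\F_q)$, so a class under $\GL_2(\F_q)$ splits into at most two classes under $G$.
In cases (1) and (2), there are therefore at most six points of $X_G$ above each triple.
By Theorem~\ref{thm:fixed}, $W_N^{24!}$ permutes each of these fibres, and so its power $K$ fixes them pointwise.
Thus $A$ and $B$ act identically on these two subsets.

In case (3), $\rho$ is conjugate in $G$ to
\[
w\mapsto\chi(w)\begin{bmatrix}1&\psi(w)\\0&1\end{bmatrix}
\]
for some homomorphism $\psi:F_2\to\F_q$, which is unique up to multiplication by a nonzero square.
This part of $X_G$ is therefore
\[
\Hom(\Z^2,\{\pm1\})\times\big(\Hom(\Z^2,\F_q)/(\F_q^\times)^2\big),
\]
where the first factor is a point if $\ell=2$.
The action on the first factor is the restriction of an action of $\GL_2(\F_2)$, and the action on the second is the restriction of an action of $\GL_2(\F_\ell)$.
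Modulo any prime, $A$ and $B$ are non-scalar $2\times2$ matrices with the same characteristic polynomial, so they are conjugate.
They consequently induce conjugate permutations of each factor, and hence of the product.
This proves Theorem~\ref{thm:hom}. \qed

\section{Conclusion}\label{sec:conc}

Making a single twist act trivially for all primes up to $p$ requires an exponent of size $e^{(1+o(1))p}$, and this is what made the bound $\log D$ look natural.
We have shown that the cost is due to a few curves on each surface, and that it can be avoided by passing to a bounded power of a commutator.
We have not tried to optimize that power.
Our traces are far beyond the range of the computations in \cite{U}, so there is no conflict with the numerical evidence.

Our argument gives no upper bound for $\pmin(D)$.
It leaves open whether $\pmin(D)\ll_\varepsilon(\log D)^{1+\varepsilon}$, which may be the correct form of the conjecture.
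It also leaves open the more basic question from \cite{U} of whether $\pmin(D)$ is always finite.
Xu's theorem guarantees that some finite group separates each genuine pair, but it is not known whether the trace triples over prime fields always do so.

\end{document}
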